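\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\vocab}[1]{\textbf{\boldmath #1}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\Mov}{Mov}
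\DeclareMathOperator{\Perm}{Perm}

\title[A Complete Intersection Theorem under the Ewens Measure]
{A Complete Intersection Theorem for Permutations under the Ewens Measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Ewens measure with parameter $\theta$ gives a permutation with $c$ cycles a probability proportional to $\theta^c$. We prove that for $\theta=2$ and all $n\ge t\ge1$, every $t$-intersecting family of permutations of $\{1,\dots,n\}$ of maximum measure is conjugate to one of the families
\[
\cA_k=\{\sigma:\sigma\text{ fixes at least }t+k\text{ of the points }1,\dots,t+2k\}.
\]
The same holds for all $t$ when $\theta>2$ and $n\ge3\theta^4$. The main tool is a compression of families of permutations that preserves $t$-intersection. It reduces cross intersection problems, with any number of families, to weighted problems about sets. We show that such a reduction exists if and only if $\theta\ge2$.
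\end{abstract}

\maketitle

\section{Introduction}

A family of sets is \vocab{$t$-intersecting} if any two of its members share at least $t$ elements. The study of these families began with Erd\H os, Ko, and Rado \cite{EKR}. Ahlswede and Khachatrian \cite{AK97} found the largest uniform $t$-intersecting families for all values of the parameters. Their Complete Intersection Theorem also has a version for the $p$-biased measure, stated in full by Filmus \cite{Fil}. The proofs start with shifting, an operation that simplifies a family without reducing its size or destroying the intersection property.

Let $\Sigma_n$ be the set of permutations of $[n]=\{1,\dots,n\}$. A family $\cF\subseteq\Sigma_n$ is \vocab{$t$-intersecting} if any two of its members agree at $t$ or more points. The natural examples are
\[
\cA_k=\{\sigma\in\Sigma_n:\sigma\text{ fixes at least }t+k\text{ points of }[t+2k]\},
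\qquad 0\le k\le\tfrac{n-t}2.
\]

\begin{conjecture}[Ellis, Friedgut, and Pilpel \cite{EFP}]\label{conj:main}
For all $n\ge t\ge1$, every largest $t$-intersecting family in $\Sigma_n$ has the form $\sigma\cA_k\tau$ with $\sigma,\tau\in\Sigma_n$.
\end{conjecture}

Keller, Kupavskii, Lifshitz, and Sheinfeld \cite{KKLS} recently proved this for all sufficiently large $n$. Their argument goes through spread approximations and is asymptotic. A shifting operation for $t$-intersecting families of permutations would open the way to the exact methods used for sets.

We construct such an operation for the \vocab{Ewens measure} \cite{Ewe}
\[
\mu_\theta(\sigma)=\frac{\theta^{\cyc(\sigma)}}{\theta(\theta+1)\cdots(\theta+n-1)},
\]
where $\theta>0$ and $\cyc(\sigma)$ is the number of cycles of $\sigma$, fixed points included. This gives a complete intersection theorem which, for $\theta=2$, has no restriction on $n$ or $t$.

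\begin{theorem}\label{thm:main}
Let $n\ge t\ge1$. Suppose that $\theta=2$, or that $\theta>2$ and $n\ge3\theta^4$. Let $\cF\subseteq\Sigma_n$ be $t$-intersecting.
\begin{enumerate}[label=(\alph*)]
\item We have $\mu_\theta(\cF)\le\max_k\mu_\theta(\cA_k)$.
\item If equality holds, then $\cF=\sigma\cA_k\sigma^{-1}$ for some $k$ and some $\sigma\in\Sigma_n$.
\end{enumerate}
\end{theorem}

The operation applies much more generally. Call $\cF_1,\dots,\cF_r\subseteq\Sigma_n$ \vocab{cross $t$-intersecting} if for every choice of $\sigma_j\in\cF_j$ there are at least $t$ points at which $\sigma_1,\dots,\sigma_r$ all agree. Let $\Mov(\sigma)$ be the set of points moved by $\sigma$. For $\cD\subseteq2^{[n]}$, put
\[
\Perm(\cD)=\{\sigma\in\Sigma_n:\Mov(\sigma)\in\cD\}.
\]

\begin{theorem}\label{thm:reduction}
Let $n\ge t\ge1$ and $r\ge2$.
\begin{enumerate}[label=(\alph*)]
\item Let $\theta\ge2$, and let $\cF_1,\dots,\cF_r\subseteq\Sigma_n$ be cross $t$-intersecting. Then there are $\cD_1,\dots,\cD_r\subseteq2^{[n]}$ such that $\mu_\theta(\cF_j)\le\mu_\theta(\Perm(\cD_j))$ for every $j$, and
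\[
|S_1\cup\dots\cup S_r|\le n-t\qquad\text{whenever }S_1\in\cD_1,\dots,S_r\in\cD_r.
\]
One can take $\cD_j=\cD_{j'}$ whenever $\cF_j=\cF_{j'}$.
\item If $0<\theta<2$, then the conclusion of (a) fails for every $n\ge3$, with $r=2$ and $t=n-2$.
\end{enumerate}
\end{theorem}

The uniform measure is $\mu_1$, so our results do not settle the remaining cases of Conjecture~\ref{conj:main}. Theorem~\ref{thm:reduction}(b) shows that a reduction of this generality cannot do so; see Remark~\ref{rem:uniform}.

\subsection{Previous Work and Context}
Frankl and Deza \cite{FD} proved the bound in Conjecture~\ref{conj:main} for $t=1$, and for $n$ large in terms of $n-t$. The extremal families for $t=1$ were found by Cameron and Ku \cite{CK} and by Larose and Malvenuto \cite{LM}. Meagher and Razafimahatratra \cite{MR} proved the bound for $t=2$.

Ellis, Friedgut, and Pilpel \cite{EFP} treated fixed $t$ and large $n$ using representation theory. The range was later extended to $t=O(n/\log^2n)$ by Kupavskii and Zakharov \cite{KZ}, and to $t\le cn$ by Keller, Lifshitz, Minzer, and Sheinfeld \cite{KLMS}. Kupavskii \cite{Kup} reached $t\le(1-\varepsilon)n$, Saengrungkongka \cite{Sae} reached $t\le n-n^{5/7+\varepsilon}$, and \cite{KKLS} covers every $t$. All results in this paragraph concern the uniform measure and require $n$ to be large.

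The closest predecessor of our operation is the \vocab{fixing operation} of Cameron and Ku \cite{CK}, which takes a point out of its cycle and makes it a fixed point. Fixing has been used as a compression for the stronger condition that any two permutations share $t$ whole cycles, by Ku and Renshaw \cite{KR}, Blinovsky \cite{Bli}, and Meagher and Purdy \cite{MP}. Our operation uses the same map on single permutations. What is new is the rule that decides which members of a family are moved.

Once the problem is reduced to sets, we use the generating set method \cite{AK97} and the pushing-pulling method \cite{AK99} of Ahlswede and Khachatrian; see also \cite{Fil}. The two exchanges in Section~\ref{sec:sets} are theirs. Our weights do not come from a product measure, so we need different estimates, and we give full proofs.

\subsection{Proof Outline}
Choose $i\in[n]$ and group the permutations according to the result of taking $i$ out of its cycle. Each group has one \emph{center}, which fixes $i$, and $n-1$ \emph{leaves}. If a family contains three leaves of a group, then the center can be added without violating the intersection condition. After this, a group whose center is missing contains at most two members of the family. We replace these by the center, in all groups at once. This preserves the intersection condition. A center has $\theta$ times the measure of a leaf, so no measure is lost when $\theta\ge2$.

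Repeating the operation gives a family in which any two permutations have $t$ common fixed points. It remains to maximize a weight over families of sets whose pairwise unions have size at most $n-t$. In a shifted optimal family, an exchange at one end of the ground set gives a lower bound on $t$. If the family does not correspond to any $\cA_k$, an exchange at the other end gives an upper bound on $t$. A three-term recurrence for the weights shows that these bounds are incompatible. To identify all extremal families, we undo the shifts and compressions one at a time.

\subsection{Organization of this paper}
Section~\ref{sec:prelim} introduces the weights and recalls shifting. Section~\ref{sec:compression} defines the compression and proves Theorem~\ref{thm:reduction}. Section~\ref{sec:sets} solves the weighted problem for sets, and Section~\ref{sec:conclusion} deduces Theorem~\ref{thm:main}.

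\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and Convention}
Throughout, $u=n-t$. We abbreviate $S\cup\{x\}$ to $S+x$ and $S\setminus\{x\}$ to $S-x$.

We identify $\sigma\in\Sigma_n$ with its set of \vocab{cells} $(x,\sigma(x))\in[n]^2$. Thus $|\sigma\cap\tau|$ is the number of agreements of $\sigma$ and $\tau$. A \vocab{partial permutation} is a set with at most one cell in each row and each column.

A family $\cD\subseteq2^{[n]}$ is \vocab{$u$-union} if $|S\cup S'|\le u$ for all $S,S'\in\cD$, including $S=S'$. It is \vocab{maximal} if no further set can be added. Maximal families are closed under taking subsets. For $0\le k\le u/2$, the family
\[
\cB_k=\{S\subseteq[n]:|S\setminus[u-2k]|\le k\}
\]
is $u$-union, and $\Perm(\cB_k)$ is conjugate to $\cA_k$. A \vocab{copy} of $\cB_k$ is its image under a permutation of $[n]$.

\subsection{Estimates on the Weights}
Let $w(j)$ be the sum of $\theta^{\cyc(\sigma)-j}$ over the derangements $\sigma$ of $[j]$, with $w(0)=1$. Put $w(\cD)=\sum_{S\in\cD}w(|S|)$. Then
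\begin{equation}\label{eq:measure}
\mu_\theta(\Perm(\cD))=\mu_\theta(\mathrm{id})\,w(\cD).
\end{equation}
For integers $\kappa,j\ge0$, define
\[
W_\kappa(j)=\sum_{A\subseteq[\kappa]}w(j+|A|).
\]
This is positive except that $W_0(1)=0$. When $W_\kappa(j)>0$, we write
\[
R_\kappa(j)=\frac{W_\kappa(j+1)}{W_\kappa(j)}.
\]

\begin{lemma}\label{lem:weights}
With the convention $W_\kappa(-1)=0$, we have
\begin{equation}\label{eq:recurrence}
\theta W_\kappa(j+1)=(j+\kappa)W_\kappa(j)+jW_\kappa(j-1)
\end{equation}
for all $j\ge0$. If $j\ge1$ and $j+\kappa\ge2$, then
\begin{equation}\label{eq:ratio}
j+\kappa\le\theta R_\kappa(j)\le j+\kappa+\frac{\theta j}{j+\kappa-1}.
\end{equation}
Equality on the left holds only when $(\kappa,j)=(0,2)$.
\end{lemma}

\begin{proof}
The number $\theta^{j+\kappa}W_\kappa(j)$ is the sum of $\theta^{\cyc(\sigma)}$ over the permutations of $j+\kappa$ points that move each of $j$ marked points. Take such a permutation with $j+1$ marked points and delete the last marked point from its cycle. The number of cycles is unchanged, and at most one marked point becomes fixed. If none does, there are $j+\kappa$ ways to put the deleted point back. Otherwise there are $j$ choices for the point that became fixed, its cycle contributes a factor $\theta$, and the reinsertion is forced. This proves \eqref{eq:recurrence}.

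Dividing by $W_\kappa(j)$ gives the lower bound and its equality case. The upper bound follows because \eqref{eq:recurrence} also gives $\theta W_\kappa(j)\ge(j+\kappa-1)W_\kappa(j-1)$.
\end{proof}

For later use, when $\theta=2$ the values $w(0),\dots,w(4)$ are $1,0,\frac12,\frac12,\frac32$.

\subsection{Shifted Families}
For distinct $a,b\in[n]$, the \vocab{shift} $s_{ab}$ acts on $\cD\subseteq2^{[n]}$ as follows. Each $S\in\cD$ with $b\in S$ and $a\notin S$ is replaced by $S-b+a$, unless that set is already in $\cD$. The family is \vocab{shifted} if it is unchanged by every $s_{ab}$ with $a<b$. Shifts preserve the $u$-union property and the number of sets of each size, and finitely many shifts turn any family into a shifted one \cite{Fra}.

\begin{lemma}\label{lem:maximal}
Every shifted $u$-union family is contained in a shifted maximal $u$-union family.
\end{lemma}

\begin{proof}
Suppose that the shifted family $\cD$ is not maximal. Among the sets that can be added to it, choose $S$ with the smallest sum of elements. Let $a<b$ with $a\notin S$ and $b\in S$, and let $S'\in\cD$. If $b\in S'$ and $a\notin S'$, then
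\[
|(S-b+a)\cup S'|=|S\cup(S'-b+a)|\le u.
\]
Otherwise $|(S-b+a)\cup S'|\le|S\cup S'|\le u$. By the choice of $S$, we get $S-b+a\in\cD$. Hence $\cD\cup\{S\}$ is shifted, and we can repeat.
\end{proof}

The next lemma is the usual way of undoing a shift; compare \cite{AK97,Fil}.

\begin{lemma}\label{lem:unshift}
Let $t\ge2$ and $k\ge1$. If $\cD$ is $u$-union and $s_{ab}(\cD)$ is a copy of $\cB_k$, then $\cD$ is a copy of $\cB_k$.
\end{lemma}

\begin{proof}
Write $s_{ab}(\cD)=\{S:|S\setminus K|\le k\}$ with $|K|=u-2k$. The shift can have changed $\cD$ only if $a\in K$ and $b\notin K$, so assume this. For each $X\subseteq[n]\setminus\{a,b\}$ with $|X\setminus K|=k$, exactly one of $X+a$ and $X+b$ lies in $\cD$. Say that $X$ has type $a$ or type $b$ accordingly. The families $\cD$ and $s_{ab}(\cD)$ agree on all other sets.

If $|X\cup X'|=u-1$, then $X$ and $X'$ have the same type. There are $t+2k-1>2k$ points outside $K+b$, so the disjointness graph on their $k$-subsets $Q$ is connected. Thus all the sets $(K-a)\cup Q$ have the same type. Every $X$ has a union of size $u-1$ with one of these, so only one type occurs. Therefore $\cD$ is either $s_{ab}(\cD)$ or its image under the transposition of $a$ and $b$.
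\end{proof}

\section{Compression of Permutations}\label{sec:compression}

\subsection{Compression: Definitions and Basic Properties}
Fix $i\in[n]$. For $\sigma\in\Sigma_n$, let $\sigma^{(i)}$ be obtained by taking $i$ out of its cycle and making it a fixed point. If $\pi$ fixes $i$ and $a\ne i$, let $\pi_a$ be obtained by inserting $i$ immediately after $a$. In terms of cells,
\begin{equation}\label{eq:cells}
\pi\setminus\pi_a=\{(a,\pi(a)),(i,i)\},\qquad
\pi_a\setminus\pi=\{(a,i),(i,\pi(a))\}.
\end{equation}
The \vocab{fiber} of $\sigma\mapsto\sigma^{(i)}$ over $\pi$ consists of the \vocab{center} $\pi$ and the \vocab{leaves} $\pi_a$.

\begin{definition}\label{def:compression}
For $\cF\subseteq\Sigma_n$, the \vocab{compression} $C_i(\cF)$ is formed in two steps.
\begin{enumerate}
\item Add the center of every fiber in which $\cF$ has at least three leaves. Call the result $\cF^+$.
\item In every fiber that meets $\cF^+$ but whose center is not in $\cF^+$, remove the leaves and add the center.
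\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:measure}
If $\theta\ge2$, then $\mu_\theta(C_i(\cF))\ge\mu_\theta(\cF)$. If equality holds, then in each fiber that changes, exactly two leaves are replaced by the center.
\end{lemma}

\begin{proof}
A center has one more cycle than each of its leaves, so $\mu_\theta(\pi)\ge2\mu_\theta(\pi_a)$. A fiber that changes gains its center and loses at most two leaves.
\end{proof}

\begin{proposition}\label{prop:preserve}
Let $r\ge2$. If $\cF_1,\dots,\cF_r$ are cross $t$-intersecting, then so are $C_i(\cF_1),\dots,C_i(\cF_r)$.
\end{proposition}

\begin{proof}
Let $X\subseteq[n]^2$ be the union of row $i$ and column $i$. A partial permutation has at most two cells in $X$.

We first check step (1), adding one center at a time. Suppose that one family contains three leaves over $\pi$. Choose a member of each other family, and let $P$ be the intersection of these members. By \eqref{eq:cells}, distinct leaves over $\pi$ have no common cell in $X$. Hence one of the three leaves, say $\pi_a$, avoids $P\cap X$. Then $P\cap\pi_a\subseteq\pi$, and so $|P\cap\pi|\ge t$. It follows that $\cF_1^+,\dots,\cF_r^+$ are cross $t$-intersecting.

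Now take $\tau_j\in C_i(\cF_j)$ for each $j$. If $\tau_j\in\cF_j^+$, put $\sigma_j=\tau_j$. Otherwise $\tau_j$ is a center, and we let $\sigma_j\in\cF_j^+$ be one of its leaves. In both cases,
\begin{equation}\label{eq:outside}
\sigma_j\setminus X\subseteq\tau_j.
\end{equation}
We distinguish two cases.
\begin{itemize}
\item \textbf{Every $\tau_j$ is a center.} Put $I=\bigcap_j\sigma_j$, so that $|I|\ge t$. The set $\bigcap_j\tau_j$ contains $I\setminus X$ and the cell $(i,i)$. This suffices if $|I\cap X|\le1$. Otherwise $I\cap X=\{(a,i),(i,b)\}$ with $a,b\ne i$. Then every $\tau_j=\sigma_j^{(i)}$ also contains $(a,b)$, which is not in $I$. Again $|\bigcap_j\tau_j|\ge|I|$.

\item \textbf{Some $\tau_j$ is a leaf.} Say $\tau_1=\pi_a$. This leaf survived step (2), so both $\pi_a$ and $\pi$ lie in $\cF_1^+$. Thus $P=\bigcap_{j\ge2}\sigma_j$ has at least $t$ cells in each of them. By \eqref{eq:cells}, every cell of $\pi\setminus\pi_a$ shares a row or a column with every cell of $\pi_a\setminus\pi$. So $P$ avoids one of these two differences, and $|P\cap\pi\cap\pi_a|\ge t$. The set $\pi\cap\pi_a$ avoids $X$. By \eqref{eq:outside}, all of $P\cap\pi\cap\pi_a$ lies in $\bigcap_j\tau_j$.\qedhere
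\end{itemize}
\end{proof}

\subsection{Reduction to Sets}
Call $\cF$ \vocab{closed} if $\sigma^{(i)}\in\cF$ for all $\sigma\in\cF$ and $i\in[n]$. Equivalently, $C_i(\cF)=\cF$ for every $i$. Whenever $C_i$ changes a family, it strictly increases
\[
\sum_{\sigma\in\cF}3^{-|\Mov(\sigma)|},
\]
because a center moves fewer points than its leaves. Therefore, by repeatedly applying the same compression to each of $\cF_1,\dots,\cF_r$, we can make them all closed in finitely many steps.

The following lemma extends an observation of Cameron and Ku \cite{CK} for $t=1$.

\begin{lemma}\label{lem:closed}
Let $r\ge2$, and let $\cF_1,\dots,\cF_r$ be closed and cross $t$-intersecting. Then any $\sigma_1\in\cF_1,\dots,\sigma_r\in\cF_r$ have at least $t$ common fixed points.
\end{lemma}

\begin{proof}
Suppose that they share a cell $(a,b)$ with $a\ne b$. Replace $\sigma_1$ by $\sigma_1^{(b)}\in\cF_1$. Only the values at $a$ and $b$ change. The new value at $a$ differs from $b=\sigma_2(a)$, and the new value at $b$ is $b\ne\sigma_2(b)$. So the number of common cells decreases, while the set of common fixed points stays the same. Eventually all common cells are on the diagonal, and there are still at least $t$ of them.
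\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
For (a), compress the families together until they are closed. Let $\cD_j$ consist of the sets $\Mov(\sigma)$ for $\sigma$ in the $j$-th resulting family. Lemma~\ref{lem:measure} gives the inequality of measures. Proposition~\ref{prop:preserve} and Lemma~\ref{lem:closed} give the bound on unions. Equal families remain equal throughout.

For (b), let $\cF_1$ and $\cF_2$ consist of the odd and the even permutations of $\{1,2,3\}$, respectively, extended by the identity. They are cross $(n-2)$-intersecting. After division by $\mu_\theta(\mathrm{id})$, their measures are $3/\theta$ and $1+2/\theta^2$, both larger than $1$.

Suppose that $\cD_1,\cD_2$ are as in (a). Both are nonempty, so all their sets have size at most $2$. By \eqref{eq:measure}, each contains a set of size $2$, and the bound on unions forces all these sets of size $2$ to be equal. Then $w(\cD_1)\le1+1/\theta<3/\theta$, a contradiction.
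\end{proof}

\section{Optimal Families of Sets}\label{sec:sets}

Call a $u$-union family in $2^{[n]}$ \vocab{optimal} if it maximizes $w$. The aim of this section is the following.

\begin{proposition}\label{prop:sets}
Let $n,t,\theta$ be as in Theorem~\ref{thm:main}. If $\cD$ is optimal, maximal, and shifted, then $\cD=\cB_k$ for some $k$. If $t=1$, then $k=0$.
\end{proposition}

Fix such a family $\cD$. Call a point $x$ \vocab{idle} if $S+x\in\cD$ for all $S\in\cD$. Let $\kappa\ge0$ be the largest integer such that all points of $[\kappa]$ are idle. Then $\kappa\le u$. Put
\[
v=u-\kappa,\qquad N=n-\kappa=t+v,\qquad W=W_\kappa,\qquad R=R_\kappa.
\]
Delete the points of $[\kappa]$ from every set in $\cD$, and relabel the remaining points in order as $[N]$. This gives a shifted maximal $v$-union family $\cE\subseteq2^{[N]}$ with
\[
w(\cD)=\sum_{S\in\cE}W(|S|).
\]
No $v$-union family on $[N]$ has a larger sum, since we could restore the idle points. If $v=0$, then $\cD=\cB_0$, so we assume $v\ge1$.

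\subsection{A Lower Bound on \texorpdfstring{$t$}{t}}
By the choice of $\kappa$, the family
\[
\cP=\{S\in\cE:S+1\notin\cE\}
\]
is nonempty.

\begin{lemma}\label{lem:lower}
Suppose that $\theta^2\le\max(4,u)$. Then $v=2k$ for some $k\ge1$, and every member of $\cP$ has size $k$. Moreover, $W(k)>0$ and
\begin{equation}\label{eq:lower}
k(R(k)-1)\le t-1.
\end{equation}
\end{lemma}

\begin{proof}
Call $S,S'\in\cE$ \emph{partners} if both avoid $1$ and $|S\cup S'|=v$. By maximality, $\cP$ consists exactly of the sets that have a partner. Partners are disjoint, since otherwise we could shift a common point to $1$ in one of them and get a union of size $v+1$. In particular, no set is its own partner, so members of $\cP$ have sizes between $1$ and $v-1$.

Let $\cU,\cV\subseteq\cP$ be disjoint, and suppose that $\cV$ contains all partners of members of $\cU$. Then $(\cE\setminus\cV)\cup\{S+1:S\in\cU\}$ is $v$-union. Optimality gives
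\begin{equation}\label{eq:exchange1}
\sum_{S\in\cU}W(|S|+1)\le\sum_{S\in\cV}W(|S|).
\end{equation}

Suppose that there are partners of sizes $s<s'$, where $s+s'=v$. Apply \eqref{eq:exchange1} to the members of $\cP$ of these two sizes, in both orders. Multiplying the inequalities gives
\[
0<W(s+1)W(s'+1)\le W(s)W(s').
\]
Thus $W(s)>0$, so $s+\kappa\ge2$. The integers $s+\kappa<s'+\kappa$ have sum $u+\kappa\ge5$. By \eqref{eq:ratio},
\[
\theta^2\ge(s+\kappa)(s'+\kappa)\ge2(u+\kappa-2)>\max(4,u),
\]
a contradiction. Hence $v=2k$ and all members of $\cP$ have size $k$.

Some point of $\{2,\dots,N\}$ lies in at least a $k/(N-1)$ fraction of the members of $\cP$. Let $\cU$ consist of those members and let $\cV=\cP\setminus\cU$. Since partners are disjoint, \eqref{eq:exchange1} applies and gives $kW(k+1)\le(t+k-1)W(k)$. This proves the remaining assertions.
\end{proof}

\subsection{Upper Bounds on \texorpdfstring{$t$}{t}}

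\begin{lemma}\label{lem:upper}
Suppose that $t\ge2$ and that $\cD$ is none of the families $\cB_i$. Then there is an integer $a\ge1$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item We have $t-1\le a(v-2a-1)$.
\item If $v=2k$ and all members of $\cP$ have size $k$, then
\[
t-1\le a(R(j)-1)
\]
for some $j$ with $a+1\le j\le2k-a-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By maximality, $\cD$ is not contained in any $\cB_i$. Let $L$ be the longest final interval of $[N]$ such that $\cE$ is invariant under all permutations of $L$, and put $\ell=|L|$. If $L=[N]$, then $\cE$ consists of the sets of size at most $i$ for some $i\le v/2$, and so $\cD\subseteq\cB_i$. Hence $\ell<N$. Put $z=N-\ell$ and $Z=[z-1]$.

For $T\subseteq Z$ and $\delta\in\{0,1\}$, define the class
\[
\langle T,\delta,i\rangle
=\{S\subseteq[N]:S\cap Z=T,\ |S\cap\{z\}|=\delta,\ |S\cap L|=i\}.
\]
Each class is contained in $\cE$ or disjoint from it. For $0\le i<\ell$, let
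\[
\cT_i=\{T\subseteq Z:\langle T,1,i\rangle\subseteq\cE,\
\langle T,0,i+1\rangle\not\subseteq\cE\}.
\]
Since $\cE$ is shifted but is not invariant under all permutations of $L+z$, some $\cT_i$ is nonempty.

\medskip
\textbf{The exchange.}
Say that two classes \emph{conflict} if they have members whose union has size greater than $v$. Let $T\in\cT_i$. By maximality, $\langle T,0,i+1\rangle$ conflicts with some class $\langle T',\delta,i'\rangle\subseteq\cE$. For any such class,
\[
|T\cup T'|+\delta+\min(\ell,i+i'+1)>v\ge|T\cup T'|+1+\min(\ell,i+i').
\]
Thus $\delta=1$, $i+i'<\ell$, and $|T\cup T'|+1+i+i'=v$. If some $x\in Z$ were outside $T\cup T'$, then shifting $z$ to $x$ would give a class $\langle T'+x,0,i'\rangle\subseteq\cE$ in conflict with $\langle T,1,i\rangle$. Also, $\langle T',0,i'+1\rangle$ conflicts with $\langle T,1,i\rangle$, and so is not in $\cE$. We conclude that
\begin{equation}\label{eq:conflict}
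T\cup T'=Z,\qquad i'=\ell-t-i,\qquad T'\in\cT_{i'}.
\end{equation}

Now let $\cU\subseteq\cT_i$ and $\cV\subseteq\cT_{i'}$, where $i'=\ell-t-i$. Suppose that $\cV$ contains every $T'\in\cT_{i'}$ such that $T\cup T'=Z$ for some $T\in\cU$. If $i=i'$, suppose also that $\cU\cap\cV=\emptyset$. Add the classes $\langle T,0,i+1\rangle$ with $T\in\cU$ to $\cE$, and remove the classes $\langle T',1,i'\rangle$ with $T'\in\cV$.

By \eqref{eq:conflict}, no added class conflicts with a remaining old class. If two added classes $\langle T,0,i+1\rangle$ and $\langle T'',0,i+1\rangle$ were in conflict, then the first would also conflict with $\langle T'',1,i\rangle$. This would force $i=i'$ and $T''\in\cU\cap\cV$. So the new family is $v$-union, and optimality gives
\begin{equation}\label{eq:exchange2}
\binom{\ell}{i+1}\sum_{T\in\cU}W(|T|+i+1)
\le\binom{\ell}{i'}\sum_{T'\in\cV}W(|T'|+i'+1).
\end{equation}

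Suppose that $\cT_i\ne\emptyset$ and $i\ne i'$. Then $\cT_{i'}\ne\emptyset$, and we apply \eqref{eq:exchange2} to $\cT_i$ and $\cT_{i'}$ in both orders. The sum belonging to the larger index is positive, and hence so is the other. Multiplying and cancelling gives
\[
(t+i')(t+i)=(\ell-i)(\ell-i')\le(i+1)(i'+1),
\]
which is false for $t\ge2$. Thus the only nonempty family is $\cT:=\cT_i$ with $\ell=t+2i$. Put $a=i+1$. Then $z=v-2i$ and $|Z|=v-2a+1$.

The family $\cT$ is closed under complementation in $Z$. Indeed, for $T\in\cT$, the set $T'$ in \eqref{eq:conflict} contains $Z\setminus T$, so $\langle Z\setminus T,1,i\rangle\subseteq\cE$. On the other hand, $\langle Z\setminus T,0,a\rangle$ conflicts with $\langle T,1,i\rangle$.

If $Z\in\cT$, then comparison with $\langle Z,1,i\rangle$ shows that every member of $\cE$ has at most $i$ points in $L$. This would mean $\cD\subseteq\cB_i$. Therefore $1\le|T|\le|Z|-1$ for all $T\in\cT$, and in particular $W(|T|+a)>0$. For any $y\in Z$, we may apply \eqref{eq:exchange2} with $\cU=\{T\in\cT:y\notin T\}$ and $\cV=\cT\setminus\cU$. We obtain
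\begin{equation}\label{eq:point}
\Bigl(1+\frac{t-1}{a}\Bigr)\sum_{T\in\cT,\ y\notin T}W(|T|+a)
\le\sum_{T\in\cT,\ y\in T}W(|T|+a).
\end{equation}
Both sums are positive, by closure under complementation.

\medskip
\textbf{Proof of (a).}
Sum \eqref{eq:point} over $y\in Z$. Each $T$ is counted at least once on the left and at most $|Z|-1$ times on the right. Hence $(t-1)/a\le|Z|-2=v-2a-1$.

\medskip
\textbf{Proof of (b).}
For $T\in\cT$ with $1\in T$, define
\[
\varphi(T)=
\begin{cases}
T-1&\text{if }T-1\in\cT,\\
Z\setminus T&\text{otherwise}.
\end{cases}
\]
Then $\varphi(T)\in\cT$ and $1\notin\varphi(T)$. In the second case, $\langle T-1,0,a\rangle\subseteq\cE$, and the members of this class lie in $\cP$. So $|T|-1+a=k$, which gives $|Z\setminus T|=k-a$. Thus $|\varphi(T)|=|T|-1$ in both cases.

The map $\varphi$ is injective within each case. Suppose that $T$ is in the second case, $T''$ is in the first, and $Z\setminus T=T''-1$. Then $(T-1)\cup T''=Z$, so the classes $\langle T-1,0,a\rangle$ and $\langle T'',1,i\rangle$ of $\cE$ conflict. This is impossible, and so $\varphi$ is injective.

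For $j=|\varphi(T)|+a$, we have $a+1\le j\le2k-a-1$ and
\[
W(|T|+a)=R(j)\,W(|\varphi(T)|+a).
\]
Now \eqref{eq:point} with $y=1$ shows that $1+(t-1)/a$ is at most the largest of these values $R(j)$.
\end{proof}

\subsection{Comparing the Bounds}

\begin{proof}[Proof of Proposition~\ref{prop:sets}]
First let $t=1$. Then $u=n-1$, so $\theta^2\le\max(4,u)$ and Lemma~\ref{lem:lower} applies. It gives $R(k)\le1$ and $W(k)>0$, so $u-k=k+\kappa\ge2$. By \eqref{eq:ratio},
\[
\theta\ge\theta R(k)\ge u-k\ge\max(2,u/2)\ge\theta.
\]
Equality forces $\kappa=0$ and $k=2$, and thus $n=5$ and $\theta=2$. Here $\cD$ has no set of size $4$, since otherwise it would be $\cB_0$. It also cannot contain both a triple and the complementary pair. Hence $w(\cD)\le1+10\cdot\frac12=6$, while $w(\cB_0)=\frac{15}2$. This contradicts optimality. So $v\ge1$ is impossible when $t=1$.

Now let $t\ge2$, and suppose that $\cD$ is none of the $\cB_i$. Lemma~\ref{lem:upper}(a) gives $v\ge4$ and $t-1\le(u-1)^2/8$. If $\theta>2$, then $u\ge4\theta^2$, since otherwise
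\[
n\le u+1+\frac{(u-1)^2}8<2\theta^4+3\theta^2+\frac98<3\theta^4.
\]
Thus Lemma~\ref{lem:lower} applies for every $\theta$ under consideration, and $v=2k$ with $k\ge2$. Lemma~\ref{lem:upper}(b) now gives an integer $j\ge2$ such that, with $e=|j-k|$,
\begin{equation}\label{eq:sandwich}
k(R(k)-1)\le t-1\le a(R(j)-1),\qquad 1\le a\le k-1-e.
\end{equation}

\medskip
\textbf{The case $\theta=2$.}
The integers $2a$ and $2k-2a-1$ have sum $2k-1$, so their product is at most $k(k-1)$. Hence Lemma~\ref{lem:upper}(a) gives $t-1\le k(k-1)/2$. By \eqref{eq:lower}, we get $2R(k)\le k+1$. By \eqref{eq:recurrence}, this says
\[
\kappa+\frac{kW(k-1)}{W(k)}\le1.
\]
So $\kappa=0$, and either $k=2$ or $R(k-1)\ge k$. The second alternative fails for $k=3$, because $R_0(2)=1$. It fails for $k\ge4$, because \eqref{eq:ratio} gives $2R_0(k-1)\le k+2<2k$. Thus $k=2$. Now \eqref{eq:sandwich} forces $j=2$ and $t-1\le R_0(2)-1=0$, a contradiction.

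\medskip
\textbf{The case $\theta>2$.}
Put $m=k+\kappa\ge u/2\ge2\theta^2$, and write
\[
f(x)=\theta(R(x)-1),\qquad
A=m-\frac{\theta\kappa}m-\frac12,\qquad
\eta=\frac{\theta\kappa}{(m-1)^2}.
\]
Note that $\theta/m\le\frac14$ and $\theta/(m-2)\le\frac12$. By \eqref{eq:ratio},
\[
\theta R(k-1)\le m-1+\frac{\theta(m-1)}{m-2}\le m+\theta.
\]
Substituting this into \eqref{eq:recurrence} gives
\begin{equation}\label{eq:fk}
f(k)\ge m-\theta+\frac{\theta k}{m+\theta}
=m-\frac{\theta(\kappa+\theta)}{m+\theta}\ge A.
\end{equation}

We claim that
\begin{equation}\label{eq:fj}
f(j)\le A+(1+e)(1+\eta).
\end{equation}
By \eqref{eq:ratio}, we have $f(j)\le g(j)$, where
\[
g(x)=x+\kappa-\frac{\theta(\kappa-1)}{x+\kappa-1}.
\]
\begin{itemize}
\item If $\kappa\ge1$, then $g$ is increasing, $g(k)\le m-\theta(\kappa-1)/m\le A+1$, and $g'(x)\le1+\eta$ for $x\ge k$. So $g(j)\le g(k+e)\le A+1+e(1+\eta)$.
\item If $\kappa=0$ and $j\ge k$, then $g(j)\le k+e+\frac12=A+1+e$.
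\item If $\kappa=0$ and $j<k$, then $(j-1)e\ge k-2\ge\theta$. So $g(j)\le j+e=k\le A+1$.
\end{itemize}
This proves \eqref{eq:fj}. Finally,
\[
(k-1)(1+\eta)\le k-1+\frac\kappa2<k+\frac{3\kappa}4-\frac12\le A.
\]
Together with \eqref{eq:fk} and \eqref{eq:fj}, this yields
\[
af(j)\le(k-1-e)A+(1+e)(k-1)(1+\eta)<kA\le kf(k),
\]
which contradicts \eqref{eq:sandwich}.
\end{proof}

\begin{corollary}\label{cor:sets}
Let $n,t,\theta$ be as in Theorem~\ref{thm:main}. Every optimal maximal $u$-union family is a copy of some $\cB_k$, where $k=0$ or $t\ge2$.
\end{corollary}

\begin{proof}
This is immediate for $u\le1$, so let $u\ge2$. Shift the given family $\cD$ to a shifted family $\cD^*$. By Lemma~\ref{lem:maximal} and Proposition~\ref{prop:sets}, we have $\cD^*\subseteq\cB_k$, where $k=0$ or $t\ge2$. Both families are optimal, so they differ only in singletons.

If $k=0$, then $\cD$ contains a set of size $u$ and therefore consists of the subsets of that set. If $k\ge1$, then all members of $\cD$ have size at most $u-1$, so by maximality $\cD$ contains every singleton. Hence $\cD^*=\cB_k$, and Lemma~\ref{lem:unshift} lets us undo the shifts.
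\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compress $\cF$ until it becomes a closed family $\cA$. Apply Proposition~\ref{prop:preserve} and Lemma~\ref{lem:closed} with two equal families. They show that $\cA\subseteq\Perm(\cD)$ for some maximal $u$-union family $\cD$. Lemma~\ref{lem:measure}, equation \eqref{eq:measure}, and Corollary~\ref{cor:sets} give
\[
\mu_\theta(\cF)\le\mu_\theta(\cA)\le\mu_\theta(\Perm(\cD))
\le\max_k\mu_\theta(\cA_k).
\]
This proves (a).

Suppose that equality holds. Then $\cD$ is optimal and $\cA=\Perm(\cD)$. By Corollary~\ref{cor:sets}, there is a set $K$ of size $u-2k$ such that
\[
\cA=\{\sigma:|\Mov(\sigma)\setminus K|\le k\},
\]
where $k=0$ or $t\ge2$. This family is conjugate to $\cA_k$, so it remains to show that $\cF=\cA$.

If not, consider the last compression that changed the family, say $C_i(\cF')=\cA$ with $\cF'\ne\cA$. Put $\cY=\cA\setminus\cF'$. By Lemma~\ref{lem:measure}, the family $\cF'$ is obtained from $\cA$ by replacing each $\pi\in\cY$ with two of its leaves, and $\cA$ contains no leaf over such a $\pi$. Fix $\pi\in\cY$, with leaves $\pi_a,\pi_b\in\cF'$. These leaves differ at three points, so $u\ge3$.

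Put $P=\Mov(\pi)\setminus K$. We claim that $i\notin K$ and $|P|=k$. If $\pi$ moves a point $c$, this follows because $\Mov(\pi_c)=\Mov(\pi)+i$ and $\pi_c\notin\cA$. If $\pi$ is the identity, then $\cA$ contains no transposition that moves $i$. Since $u\ge3$, this forces $k=0$ and $i\notin K$. The claim follows.

Let $H=[n]\setminus(K\cup P\cup\{i\})$, so that $|H|=t+k-1$. Call $\tau$ \emph{opposite} to $\pi$ if, for some $k$-set $Q\subseteq H$, it fixes every point outside $K\cup Q$ and disagrees with $\pi$ at every point of $K\cup Q$. Such a $\tau$ exists for every $Q$. Indeed, $|K\cup Q|=u-k\ge2$, so we can extend $\pi\cap(K\cup Q)^2$ to a permutation of $K\cup Q$ and compose it with a derangement. Every opposite $\tau$ lies in $\cA$, fixes $i$, and has $|\pi\cap\tau|=t$.

An opposite $\tau$ has at most $t-1$ agreements with $\pi_a$, so it lies in $\cY$. Let $\tau_c,\tau_d$ be its leaves in $\cF'$. Passing to leaves loses the common cell $(i,i)$. Hence for each $x\in\{a,b\}$ and $y\in\{c,d\}$, the permutations $\pi_x$ and $\tau_y$ must share a cell in row $i$ or column $i$. That is, $x=y$ or $\pi(x)=\tau(y)$. Each of these two relations is a partial matching between $\{a,b\}$ and $\{c,d\}$, and together they cover all four pairs. Therefore
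\begin{equation}\label{eq:forced}
\{c,d\}=\{a,b\}\qquad\text{and}\qquad\tau(a)=\pi(b)
\end{equation}
for every opposite $\tau$.

We deduce that $a\in P$ by excluding the other possibilities.
\begin{itemize}
\item If $a\in H$, we can choose $Q$ to avoid $a$, because $k=0$ or $t\ge2$. Then $\tau(a)=a=\pi(a)\ne\pi(b)$.
\item If $a\in K$ and $u-k\ge3$, then different derangements in the construction of $\tau$ give at least two values of $\tau(a)$.
\item If $a\in K$ and $u-k=2$, then $u\ge3$ forces $k=1$ and $K=\{a\}$. Now every transposition $(a\ q)$ with $q\in H$ is opposite to $\pi$, and $|H|=t\ge2$.
\end{itemize}
Each case contradicts \eqref{eq:forced}. Thus $a\in\Mov(\pi)\setminus K$.

Finally, take any opposite $\tau$. It lies in $\cY$, and by \eqref{eq:forced} it is replaced by $\tau_a$ and $\tau_b$. The same argument applied to $\tau$ gives $a\in\Mov(\tau)\setminus K\subseteq H$. This contradicts $a\in P$, and (b) follows.
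\end{proof}

We close with two remarks on the range of the method.

\begin{remark}[Other measures]
Theorem~\ref{thm:reduction}(a) uses only one property of the measure: $\mu(\sigma^{(i)})\ge2\mu(\sigma)$ whenever $\sigma(i)\ne i$. It therefore holds for every such measure, for instance the one proportional to $\lambda^{-|\Mov(\sigma)|}$ with $\lambda\ge2$. The proof of Lemma~\ref{lem:upper}(a) uses only that the weight of a set is nonnegative, depends on its size alone, and is positive for sizes at least $2$. So if such a measure $\mu$ is also positive and invariant under conjugation, then some $\cA_k$ has maximum measure among $t$-intersecting families whenever $t-1>(n-t-1)^2/8$.
\end{remark}

\begin{remark}[The uniform measure]\label{rem:uniform}
Proposition~\ref{prop:preserve} does not involve a measure. The compression argument fails at $\theta=1$ only because replacing two leaves by their center loses one permutation. By Theorem~\ref{thm:reduction}(b), no other rule can reduce all cross $t$-intersecting pairs to families of sets without loss. For a single family, however, Conjecture~\ref{conj:main} predicts that a lossless reduction exists. A compression proof of the conjecture would therefore have to use more than the cross intersection property.
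\end{remark}

\end{document}
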